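\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BZ}{{\mathbb Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Curves of genus eight over the field of four elements]
{Counting points on curves of genus eight\\ over the field of four elements, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howe proved that the largest number of rational points on a genus-$8$ curve over
$\BF_4$ is either $22$ or $23$. His proof of the upper bound depends on two
computer enumerations of Weil polynomials. We give a short proof that needs no
computer. The first enumeration is replaced by an argument with roots of unity,
and the second by the fact that a sum of squares is non-negative.
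\end{abstract}

\maketitle

\section{Introduction}

Write $N_q(g)$ for the largest number of rational points on a
curve\footnote{All curves are smooth, projective, and geometrically irreducible.}
of genus $g$ over $\BF_q$. The explicit formulae of Serre and
Oesterl\'e~\cite{Serre} bound $N_q(g)$ from above, but they use little of the
geometry of curves and are often not sharp. The usual way to improve them,
developed by Serre, Lauter, and Howe
\cite{Serre,Lauter,HoweLauter2003,HoweLauter2012}, is to list the Weil
polynomials that a curve with a given number of points could have and to
exclude them in turn. Usually the list must be made by a computer.

For $q=4$ and $g=8$, Oesterl\'e's upper bound is $24$, and a construction of
Niederreiter and Xing gives the lower bound $21$ (see~\cite[\S1]{Howe}).
Howe~\cite{Howe} narrowed the range at both ends.

\begin{theorem}[Howe]
\label{T:main}
The number $N_4(8)$ is equal to $22$ or $23$.
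\end{theorem}

To rule out $24$ points, Howe computes a list of $26$ possible Weil polynomials
and excludes $25$ of them using three different criteria. The remaining one
forces the curve to be a triple cover of an elliptic curve. Following
Rigato~\cite{Rigato}, he passes to the quadratic resolvent of this cover, and he
reaches a contradiction by computing a second list, of $44$ polynomials. We know
of no other proof in the literature.

In this note we keep Howe's outline but dispense with both lists. Two
observations make this possible. First, unless a single explicit Weil polynomial
occurs, the roots of the real Weil polynomial lie in the interval $[-4,0)$, so
Kronecker's theorem expresses them in terms of roots of unity. One formula then
produces an involution of the Jacobian, and we need to know very little about
the roots of unity to obtain a contradiction. Second, the quadratic resolvent
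is forced to have many points over $\BF_{256}$, and once these are counted it
violates an explicit formula of degree~$4$.

Several ingredients are borrowed. Obtaining involutions and elliptic quotients
of a curve from factors of its real Weil polynomial is the method of Howe and
Lauter~\cite{HoweLauter2003,HoweLauter2012}. Playing the norm of an algebraic
integer against its trace goes back to Siegel, Smyth, and Serre; Hallouin,
Moustrou, and Perret~\cite{HMP} have recently combined it with the explicit
formulae. Kronecker's theorem was applied to a different problem about Weil
polynomials by Madan and Pal~\cite{MadanPal}. The curve with $22$ points is
Howe's, and we verify it again for completeness. Our argument does not decide
whether $23$ points can occur.

\section{Proving the upper bound}
\label{S:upper}

The upper bound in Theorem~\ref{T:main} is the following statement.

\begin{theorem}
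\label{T:upper}
A curve of genus $8$ over $\BF_4$ has at most $23$ rational points.
\end{theorem}

We first fix notation. Let $X$ be a curve of genus $g$ over $\BF_4$, with
Frobenius eigenvalues $\pi_1,\bar\pi_1,\dots,\pi_g,\bar\pi_g$. We call the
numbers $x_i=-(\pi_i+\bar\pi_i)$ the \emph{parameters} of $X$. By Weil's theorem
they lie in $[-4,4]$, and the \emph{real Weil polynomial} $\prod(x+x_i)$ has
integer coefficients. Let $P_n$ be the number of places of $X$ of degree $n$,
and let $R_n=\#X(\BF_{4^n})=\sum_{d\mid n}dP_d$. Then
\begin{equation}
\label{E:counts}
\begin{aligned}
R_1&=5+\textstyle\sum x_i, &\qquad R_2&=17-\textstyle\sum(x_i^2-8),\\
R_3&=65+\textstyle\sum(x_i^3-12x_i), & R_4&=257-\textstyle\sum(x_i^4-16x_i^2+32).
\end{aligned}
\end{equation}
Let $J$ be the Jacobian of $X$, let $F$ and $V$ be its Frobenius and
Verschiebung, and put $\theta=-(F+V)$. We write $\dagger$ for the dual of a
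homomorphism of Jacobians with respect to their canonical polarizations. Since
$F$ is semisimple and $F^\dagger=V$, for every $p\in\BZ[x]$ the endomorphism
$p(\theta)$ is fixed by $\dagger$ and is semisimple, with eigenvalues $p(x_i)$,
each listed twice. We will use two standard facts about Jacobians.

\begin{itemize}
\item \emph{Torelli's theorem} \cite[Appendix, Th\'eor\`eme~3]{Lauter}.
If $g\ge2$, the map $\tau\mapsto\tau_*$ from automorphisms of $X$ to
automorphisms of $J$ is injective, and every automorphism $\sigma$ of $J$ with
$\sigma^\dagger\sigma=1$ is of the form $\pm\tau_*$. Here all automorphisms are
defined over the base field.
\item \emph{Serre's resultant $1$ criterion} \cite[Theorem~2.4.1]{Serre}.
The real Weil polynomial of a curve is not a product of two nonconstant monic
polynomials in $\BZ[x]$ whose resultant is $\pm1$.
\end{itemize}

\begin{proof}[Proof of Theorem~\textup{\ref{T:upper}}]
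Suppose that $C$ is a genus-$8$ curve over $\BF_4$ with $N\ge24$ rational
points, parameters $x_1,\dots,x_8$, and Jacobian $J$. From~\eqref{E:counts} we
get
\[
\sum x_i=N-5,\qquad \sum x_i^2=81-N-2P_2,\qquad \sum x_i^3=13N-125+3P_3,
\]
and therefore
\[
0\le\sum(4-x_i)(2x_i-3)^2=3341-137N-56P_2-12P_3.
\]
As $3341-137\cdot24=53$, this forces $N=24$ and $P_2=0$. Thus
\begin{equation}
\label{E:moments}
\sum x_i=19,\qquad \sum x_i^2=57,\qquad \sum x_i^3=187+3P_3.
\end{equation}
We will determine the $x_i$, construct a triple cover from $C$ to an elliptic
curve, and show that this cover is impossible.

\medskip\noindent
\emph{Step 1: Some $x_i$ is at most $0$.}
Suppose instead that every $x_i$ lies in $(0,4]$. Write
$x_i-2=\zeta_i+\zeta_i^{-1}$ with $|\zeta_i|=1$ and $\zeta_i\ne-1$. By
Kronecker's theorem, the polynomial
\[
H(T)=\prod_{i=1}^8(T-\zeta_i)(T-\zeta_i^{-1})\in\BZ[T]
\]
is a product of cyclotomic polynomials. If $s_n$ is the sum of the $n$th powers
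of its $16$ roots, then \eqref{E:moments} says that
\[
s_1=3,\qquad s_2=-3,\qquad s_3=3P_3\ge0.
\]

Squaring permutes the roots of a cyclotomic polynomial of odd index. Since
$s_1\ne s_2$, the least common multiple of the orders of the $\zeta_i$ is
therefore even, say $2k$. Write $H=H_+H_-$, where $H_\pm\in\BZ[T]$ is the monic
factor whose roots satisfy $\zeta^k=\pm1$, and let $c_\pm$ be the sum of the
roots of $H_\pm$. Then $H_-\ne1$ and $c_++c_-=3$. If $k$ is even, the roots of
$H_-$ have order divisible by $4$, so $c_-=0$. If $k$ is odd, the roots of $H_+$
and the negatives of the roots of $H_-$ have odd order, so $c_+-c_-=s_2=-3$ and
$c_+=0$. In both cases
\begin{equation}
\label{E:c}
\{c_+,c_-\}=\{0,3\}.
\end{equation}

We claim that $H_+=1$; suppose not. The Laurent polynomial
\[
\frac{T^{k+1}+T^{-k}}{T+1}=T^k-T^{k-1}+\dots+T^{-k}
\]
is invariant under $T\mapsto T^{-1}$, so it equals $p(2+T+T^{-1})$ for some
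$p\in\BZ[x]$. Because $\zeta_i^{2k}=1$ and $\zeta_i\ne-1$, we have
$p(x_i)=\zeta_i^k=\pm1$, and both signs occur. Hence $\sigma=p(\theta)$
satisfies $\sigma^\dagger\sigma=\sigma^2=1$ and $\sigma\ne\pm1$. By Torelli's
theorem, $\sigma=\varepsilon\tau_*$ for a sign $\varepsilon$ and an involution
$\tau$ of $C$.

Let $D=C/\langle\tau\rangle$ have genus $\gamma$. Its Jacobian is isogenous to
the image of $1+\tau_*$, so its parameters are the $x_i$ with
$p(x_i)=\varepsilon$, and $\#D(\BF_4)=5+2\gamma+c_\varepsilon$. No rational
point of $D$ is inert in $C$, because $P_2=0$. So if $r$ of them ramify, then
$24=2\,\#D(\BF_4)-r$. The ramification is wild, so the Riemann--Hurwitz formula
gives $14\ge 4\gamma-4+2r$. Thus
\[
0\le r=4\gamma+2c_\varepsilon-14\le 9-2\gamma.
\]
For $c_\varepsilon=0$ this has no integer solution. For $c_\varepsilon=3$ it
gives $\gamma=2$ and $\#D(\BF_4)=12$, whereas a genus-$2$ curve is a double
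cover of the projective line and has at most $10$ points. In view
of~\eqref{E:c}, the claim follows.

Now $c_-=3$, so $k$ is odd, and $H(-T)$ is a product of cyclotomic polynomials
$\Phi_m$ with $m$ odd and $m>1$. Summing over these factors with multiplicity,
we have
\[
\sum\phi(m)=16\qquad\text{and}\qquad\sum\mu(m)=-3,
\]
where $\phi$ and $\mu$ are the functions of Euler and M\"obius. An index $m$
that is not a prime power must be $15$ or $21$, and has $\mu(m)=1$. If one
occurs, at least four other factors are needed, and counting degrees gives
$H(-T)=\Phi_{15}\Phi_3^4$. But then $s_3=-(-2+4\cdot2)<0$. So every $m$ is a
prime power. If all were powers of one prime $\ell$, the congruences
$\phi(m)\equiv\mu(m)\bmod\ell$ would give $\ell=19$, which is impossible because
$\phi(19)>16$. So at least two primes occur.

Fix one of these primes, and split the real Weil polynomial of $C$ into two
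factors according to whether or not the order of $\eta_i=-\zeta_i$ is a power of
it. For $i$ and $j$ in different classes, the orders of $\eta_i\eta_j^{\pm1}$
are not prime powers, so
\[
x_j-x_i=\eta_i^{-1}(1-\eta_i\eta_j)(1-\eta_i\eta_j^{-1})
\]
is a unit. The two factors therefore have resultant $\pm1$, contrary to Serre's
criterion.

\medskip\noindent
\emph{Step 2: The parameters of $C$ are $0,2,2,2,2,3,4,4$.}
By Step~1 we may assume that $x_1=-\delta$ with $\delta\ge0$. The polynomial
$u(x)=(4-x)(x-2)^2$ is non-negative on $[-4,4]$, and \eqref{E:moments} gives
\begin{equation}
\label{E:u}
\sum u(x_i)=17-3P_3.
\end{equation}
Since $u(x_1)\ge16+20\delta$, the sum $s=\sum_{i>1}u(x_i)$ satisfies
$0\le s\le1-20\delta$.

Suppose $\delta>0$. Then $0<\delta\le1/20$, so the algebraic integer $x_1$ is
irrational. Let $x_2,\dots,x_{j+1}$ be its other conjugates, where $j\ge1$. The
norm of $x_1u(x_1)$ is a nonzero integer. Using the inequality of the arithmetic
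and geometric means, together with $s\le1$ and $(4/j)^j\le4$, we find that
\[
1\le17\delta\prod_{i=2}^{j+1}4u(x_i)\le17\delta\Bigl(\frac{4s}{j}\Bigr)^{j}
\le68\,\delta s\le68\,\delta(1-20\delta)\le\frac{68}{80},
\]
which is absurd.

So $x_1=0$, and \eqref{E:u} shows that $P_3=0$ and $s=1$. The nonzero numbers
among $u(x_2),\dots,u(x_8)$ are positive, their sum is $1$, and by Galois
invariance their product is an integer. Hence there is only one of them, and it
equals $1$. The corresponding $x_i$ is then rational, so it is an integer, and
it must be $3$. The other six parameters lie in $\{2,4\}$ and have sum $16$, as
required.

\medskip\noindent
\emph{Step 3: $C$ is a triple cover of an elliptic curve.}
The endomorphism $e=\theta(\theta-2)(4-\theta)$ of $J$ satisfies $e^\dagger=e$
and $e^2=3e$, and its image is an elliptic curve $E$ with parameter $3$. Write
$e=\iota\psi$, where $\psi\colon J\to E$ and where $\iota\colon E\to J$ is the
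inclusion. Composing a nonzero homomorphism $\alpha\colon J\to E$ with an
Abel--Jacobi embedding of $C$ gives a map $C\to E$ of degree
$\alpha\alpha^\dagger$. In this way $\psi$ and $\iota^\dagger$ give maps of
degrees $d=\psi\psi^\dagger$ and $d'=\iota^\dagger\iota$, and
\[
9\iota=ee^\dagger\iota=\iota\psi\psi^\dagger\iota^\dagger\iota=dd'\iota.
\]
Neither degree is $1$, because $C$ has genus $8$. So there is a map
$\varphi\colon C\to E$ of degree $3$. It is separable, and its different has
degree $14$.

From~\eqref{E:counts} we obtain the following counts.
\[
\begin{array}{c|rrrr|rrrr}
 & R_1&R_2&R_3&R_4&P_1&P_2&P_3&P_4\\ \hline
C&24&24&24&256&24&0&0&58\\
E&8&16&56&288&8&4&16&68
\end{array}
\]
All $8$ rational points of $E$ must split completely in $C$. In a triple cover,
a place with no place of the same degree above it is inert. So all the places of
$E$ of degree $2$ or $3$ are inert, and so are at least $68-58=10$ of the places
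of degree $4$.

\medskip\noindent
\emph{Step 4: The triple cover cannot exist.}
If $\varphi$ is Galois, then it is tame and has $7$ geometric branch points. No
place of degree at most $3$ ramifies, so these points form a single place of
degree $7$. The Galois group therefore acts freely on $C(\BF_{256})$. This is
impossible, because $256$ is not divisible by $3$.

So the Galois closure of $\varphi$ has group $S_3$. Let $L$ be its quadratic
subextension over the function field of $E$. A place of $E$ that is completely
split or inert in $C$ has even Frobenius, and so splits in $L$. In particular
$L$ has places of degree $1$, so it is the function field of a curve $Y$ over
$\BF_4$. By Step~3,
\begin{equation}
\label{E:Y}
R_1(Y)=16,\qquad R_2(Y)=32,\qquad R_3(Y)=112,\qquad
R_4(Y)\ge32+4\cdot20=112.
\end{equation}

Next we bound the genus of $Y$. In characteristic $2$ an inertia group has a
normal Sylow $2$-subgroup, so it cannot be $S_3$. Thus, at a geometric branch
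point of $Y\to E$, the inertia group in the Galois closure has order $2$. If $K$
is the completed function field at such a point, the local algebras of $Y$ and
$C$ are $K'$ and $K\times K'$ for the same quadratic extension $K'/K$. The point
therefore contributes equally to the degrees of the two differents. It follows
that the different of $Y\to E$ has degree at most $14$, and that $Y$ has genus
at most $8$.

Since $Y$ covers $E$, its parameters are $3,y_1,\dots,y_n$ for some $n\le7$.
Subtracting the formulae~\eqref{E:counts} for $E$ from those for $Y$ and
using~\eqref{E:Y}, we get
\[
\sum y_i=8,\qquad\sum y_i^2=8n-16,\qquad\sum y_i^3=152,\qquad
\sum y_i^4\le96n-80.
\]
Consequently
\[
\sum(2y_i^2-7y_i-4)^2=\sum(4y_i^4-28y_i^3+33y_i^2+56y_i+16)
\le664n-4656\le-8.
\]
The $y_i$ are real, so this is a contradiction, and the theorem is proved.
\end{proof}

\section{Proving the lower bound}
\label{S:lower}

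It remains to exhibit a curve with $22$ points. We use the example
from~\cite[\S3]{Howe}, written in Artin--Schreier form; Howe's coordinate $y$ is
our $(x^3+x+1)v$.

\begin{theorem}[Howe]
\label{T:lower}
Let $a=(x+1)(x^3+x+1)$. The equations
\[
v^2+v=\frac{x^2(x+1)}{x^3+x+1}\qquad\text{and}\qquad z^3=av+x^2
\]
define a curve over $\BF_4$ of genus $8$ with exactly $22$ rational points.
\end{theorem}

\begin{proof}
The right side of the first equation has three simple poles, so that equation
defines a curve $D$ of genus $2$. Write $\BF_4=\{0,1,\omega,\omega^2\}$. The
right side takes the value $0$ at $x=0,1$ and the value $1$ at
$x=\omega,\omega^2,\infty$. All five of these points therefore split in $D$, and
$D$ has $10$ rational points.

Let $f=av+x^2$, and let $\bar f$ be its conjugate over $\BF_4(x)$. Since
$a=1+x^2(x^2+x+1)$, we have
\[
f+\bar f=a\qquad\text{and}\qquad f\bar f=x^4(a+1)=x^6(x^2+x+1).
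\]
So $f$ has poles only over $x=\infty$ and zeros only over
$x=0,\omega,\omega^2$. At both points over $\infty$ the function $v$ is finite
and nonzero, so $f$ has a pole of order $4$. At both points over $1$ we have
$f=1$. At $x=0,\omega,\omega^2$ we have $a=1$, so in each of these three fibres
$f$ is $1$ at one point and vanishes at the other, to order $6$, $1$, and $1$
respectively. At the zero of order $6$, the function $f/x^6=(x^2+x+1)/\bar f$
has value $1$.

Hence the Kummer cover $z^3=f$ of $D$ is totally ramified at four rational
points, namely the two poles and the two simple zeros, and is unramified
elsewhere. The other six rational points of $D$ split completely. The genus $g$
of the cover satisfies $2g-2=3\cdot2+4\cdot2$, so $g=8$, and the cover has
$4+3\cdot6=22$ rational points.
\end{proof}

\end{document}
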